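# Unique Coverage with Disks of Arbitrary Radii: A Constant-Factor Approximation and a QPTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Unique Coverage problem for disks, we are given $n$ weighted points and $m$ disks in the plane. We must select disks so as to maximize the weight of the points lying in exactly one selected disk. Constant-factor approximations for unit disks have been known since 2008. For disks of arbitrary radii, the best known guarantee was the logarithmic one that holds for all set systems.

Our first main result is a deterministic polynomial-time constant-factor approximation for arbitrary disks. We show that an optimal solution splits into star-shaped pieces of bounded overlap, and we optimize over such pieces by dynamic programming inside a linear program. Our second main result is a quasi-polynomial-time approximation scheme (QPTAS). Both results hold when the disks have costs and the selection must respect a budget.

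## 1 Introduction

We study the **Unique Coverage** problem: given a collection of sets, select a subcollection so that as many elements as possible belong to exactly one selected set. Demaine et al. [6] introduced the problem, together with its budgeted version, as a model of base-station placement under interference. They gave a logarithmic approximation. Guruswami and Lee [10] proved that this is nearly optimal for general set systems, unless NP has quasi-polynomial-time algorithms.

**Geometric instances.** The range of a base station is usually modeled as a disk whose radius depends on its power. Erlebach and van Leeuwen [8] began the study of this setting. For unit disks, they proved NP-hardness and gave a $1/18$-approximation. Ito et al. improved the factor to $1/4.31$ [12] and found a polynomial-time approximation scheme (PTAS) for unit squares [13].

For disks of different radii, positive results require a sparse input. Erlebach and van Leeuwen gave an asymptotic approximation scheme when the disks have bounded ply, and Ashok et al. [3] analyzed local search under sparsity restrictions. In the other direction, general fat objects are as hard as general set systems [8].

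These results leave a basic case open: *does Unique Coverage admit a constant-factor approximation for arbitrary disks?* To our knowledge, no sublogarithmic guarantee was known. In contrast, the unit-cost versions of Set Cover and Max Coverage both have a PTAS for disks [17, 5].

### 1.1 Our Contributions

**Main Result 1: Constant-Factor Approximation.** We answer the question affirmatively in Theorem 3.3. There is no restriction on the radii, the ply, or the number of points in a disk. The theorem allows a budget, and hence also a cardinality constraint. The constant is extremely small and we have not optimized it. In particular, we do not improve the polynomial-time factor for unit disks.

**Main Result 2: Quasi-Polynomial-Time Approximation Scheme.** Theorem 6.1 gives a $(1-\varepsilon)$-approximation in time $2^{\mathrm{poly}(\log (mn),1/\varepsilon)}$ for the same problem. Hence the problem is not APX-hard, unless NP has quasi-polynomial-time algorithms.

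*Table 1. Approximation algorithms for Unique Coverage on unrestricted inputs.*

| Objects | Reference | Approx. | Time |
|---|---|---|---|
| Unit disks | [8] | $1/18$ | polynomial |
| Unit disks | [12] | $1/4.31$ | polynomial |
| Arbitrary disks (or sets) | [6] | $\Omega(1/\log \min(m,n))$ | polynomial |
| Arbitrary disks | Theorem 3.3 | $\Omega(1)$ | polynomial |
| Arbitrary disks | Theorem 6.1 | $1-\varepsilon$ | quasi-polynomial |

### 1.2 Technical Overview

**Decomposition into flowers.** The general algorithms compare their output with the total weight that can be covered. That benchmark loses a logarithmic factor even for unit disks (Proposition 2.1), so we work with an optimal solution directly.

A point may lie in optimal disks of many different scales. However, each optimal disk has a point that no other optimal disk covers. After sorting the disks into constantly many types, this forces all but constantly many of those scales to be nearly tangent and to face the same way. We merge such chains into star-shaped pieces, called *flowers*. Every point of the plane then lies in $O(1)$ flowers. Separating scales by grids is standard [7]; the merging step is what removes the dependence on the number of scales.

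**Optimizing over flowers.** Seen from the center of a flower, any two disks exchange order at most twice. This gives a triangulated polygon whose chords separate the disks. Closely related outerplanar structures and 3-colorings were found by Ackerman et al. [1] for stabbed pseudo-disks.

We select one color class. The other two classes are not selected, but serve as a locally checkable proof that the selected disks do not interfere. The classical dynamic program for polygon triangulation [14] then finds the best certified selection. We use it to solve a packing LP, which we round by sampling, as in [18].

**Approximation scheme.** We use the recursive separator framework of Adamaszek, Har-Peled and Wiese [2], which Mustafa et al. [16] applied to geometric set cover. Here the two sides of a separator must not cover each other's points. We achieve this with a separator in the power diagram of a small sample of the optimal solution.

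### 1.3 Paper Structure

Section 2 contains preliminaries. Section 3 derives the constant-factor approximation from two lemmas, which are proved in Sections 4 and 5. Section 6 presents the QPTAS, and Section 7 concludes.

## 2 Preliminaries

**Notation.** Disks are closed, and a disk $D$ has center $c_D$ and radius $r_D>0$. We write $\bigcup\mathcal S$ for the union of a collection $\mathcal S$. A point is *private* to $D$ in $\mathcal S$ if $D$ is the only member of $\mathcal S$ containing it. Weights and costs extend to sets by summation. The *shadow* of $D$ toward a point $o$ is $D^o=\mathrm{conv}(D\cup\{o\})$.

**Formal Problem Definition.** An instance consists of a set $P$ of $n$ points with weights $w\ge0$, a collection $\mathcal D$ of $m$ disks with nonnegative costs, and a budget $B>0$. All data are rational. For $\mathcal S\subseteq\mathcal D$, let $\mathrm{val}(\mathcal S)$ be the weight of the points of $P$ that lie in exactly one disk of $\mathcal S$. The goal is to maximize $\mathrm{val}(\mathcal S)$ subject to $\mathrm{cost}(\mathcal S)\le B$, and $\mathrm{OPT}$ denotes the maximum. Zero costs give the unbudgeted problem.

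We assume that $n\ge3$ and that every disk costs at most $B$. A collection is *irredundant* if each of its disks has a private point in $P$. An inclusion-minimal optimal solution is irredundant.

**Coverage as a Benchmark.** The following example is not needed later, but it shows why the general approach cannot give a constant.

**Proposition 2.1.** *For $m=2^k$, there is an instance with $m$ unit disks that together cover weight $(k+1)m$, while $\mathrm{OPT}\le2m$.*

*Proof.* Place the centers $1,\dots,m$ in order on a circle of radius $1/2$. Every closed arc of this circle is its intersection with some unit disk. So for each dyadic interval $I\subseteq\{1,\dots,m\}$ there is a point lying in exactly the disks indexed by $I$. Give it weight $|I|$.

In any solution, the intervals private to a disk $i$ form a chain. Their weight is at most $2|I_i|$, where $I_i$ is the largest of them. The intervals $I_i$ are pairwise disjoint. ∎

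## 3 A Constant-Factor Approximation

### 3.1 Flowers and Certificates

Let $\mathcal T\subseteq\mathcal D$, and let $o$ be the center of a disk of $\mathcal T$. A point of $P$ is *clear* for $D\in\mathcal T$ if it lies in $D$ and in no shadow $E^o$ with $E\in\mathcal T\setminus\{D\}$. We call $(\mathcal T,o)$ a *flower* if every $D\in\mathcal T$ has a clear point and satisfies $D^o\subseteq\bigcup\mathcal T$.

**Lemma 3.1 (Decomposition Lemma).** *There is an absolute constant $\Delta$ such that every irredundant collection $\mathcal S$ can be partitioned into flowers with the following properties.*

1. *Every point of $P$ that is private to $D$ in $\mathcal S$ is clear for $D$ in its flower.*
2. *Every point of the plane lies in $\bigcup\mathcal T$ for at most $\Delta$ of the flowers $\mathcal T$.*

**Lemma 3.2 (Certificate Lemma).** *Each instance has a finite set of polynomial-size certificates. A certificate $\kappa$ specifies disks $\mathcal R_\kappa\subseteq\mathcal D$, points $C_\kappa\subseteq U_\kappa\subseteq P$, and a number $b_\kappa\ge\mathrm{cost}(\mathcal R_\kappa)$. The following hold.*

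1. *(Soundness.) Each point of $C_\kappa$ lies in exactly one disk of $\mathcal R_\kappa$, and $P\cap\bigcup\mathcal R_\kappa\subseteq U_\kappa$.*
2. *(Completeness.) For every flower $(\mathcal T,o)$ there is a certificate with $U_\kappa\subseteq\bigcup\mathcal T$ and $b_\kappa\le\mathrm{cost}(\mathcal T)$, such that $w(C_\kappa)$ is at least a third of the weight of the flower's clear points.*
3. *(Optimization.) Given $y\in\mathbb Q^P$ and $\mu\in\mathbb Q$, a certificate maximizing $w(C_\kappa)-y(U_\kappa)-\mu b_\kappa$ can be found in polynomial time.*

### 3.2 Applications of the Two Lemmas

**Theorem 3.3.** *There is a deterministic polynomial-time $1/(24\Delta)$-approximation algorithm for budgeted Unique Coverage with arbitrary disks.*

*Proof.* Consider the following LP, with one variable for each certificate having $C_\kappa\neq\emptyset$:

$$
\max\sum_\kappa z_\kappa w(C_\kappa)\quad\text{s.t.}\quad
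\sum_{\kappa:\,p\in U_\kappa}z_\kappa\le1\ \ (p\in P),\qquad
\sum_\kappa z_\kappa b_\kappa\le B,\qquad z\ge0 .
$$

Let $V$ be its value.

**Value of the LP.** Apply Lemma 3.1 to an irredundant optimal solution. For each flower, add $1/\Delta$ to the variable of the certificate given by completeness. The resulting vector is feasible, so $V\ge\mathrm{OPT}/(3\Delta)$.

**Solving the LP.** The dual has $n+1$ nonnegative variables and the constraints $y(U_\kappa)+\mu b_\kappa\ge w(C_\kappa)$. Lemma 3.2(3) is an exact separation oracle for it. The ellipsoid method therefore gives, in polynomial time, an optimal primal solution $z$ with polynomial support [9].

**Rounding.** Let $X_\kappa\in\{0,1\}$ be independent with mean $z_\kappa/2$, and let $\mathcal A=\bigcup_{\kappa:X_\kappa=1}\mathcal R_\kappa$. Define

$$
\Phi=\sum_\kappa X_\kappa\sum_{p\in C_\kappa}w(p)\Big(1-\sum_{\kappa'\ne\kappa:\ p\in U_{\kappa'}}X_{\kappa'}\Big).
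$$

A point $p$ contributes positively to $\Phi$ only if exactly one sampled certificate has $p\in U_\kappa$, and that certificate has $p\in C_\kappa$. It then contributes $w(p)$ and, by soundness, lies in exactly one disk of $\mathcal A$. Thus $\mathrm{val}(\mathcal A)\ge\Phi$.

The LP constraints give $\mathbb E[\Phi]\ge V/4$ and $\mathbb E[\sum X_\kappa b_\kappa]\le B/2$. So the quadratic polynomial $\Phi-\frac{V}{4B}\sum X_\kappa b_\kappa$ has expectation at least $V/8$. The method of conditional expectations finds an outcome with

$$
\mathrm{val}(\mathcal A)\ge\frac V8\Big(1+\frac{2\,\mathrm{cost}(\mathcal A)}{B}\Big).
$$

**Meeting the budget.** Pack the disks of $\mathcal A$ into bins of capacity $B$, opening a new bin whenever the next disk does not fit. Two consecutive bins together cost more than $B$, so there are at most $1+2\,\mathrm{cost}(\mathcal A)/B$ bins. A point private to a disk in $\mathcal A$ remains private to it in its bin. Hence the best bin has value at least $V/8\ge\mathrm{OPT}/(24\Delta)$. ∎

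The same algorithm serves clients that tolerate some interference.

**Corollary 3.4.** *For $t\ge2$, maximizing the weight of the points lying in between $1$ and $t$ selected disks, subject to a budget, has a polynomial-time $\Omega(1/\log t)$-approximation.*

*Proof.* Cervenjak et al. [4], sharpening a bound of [6], show the following. If each element lies in at most $t$ sets of a collection, then some subcollection uniquely covers a $1/(2\ln t+o(\log t))$ fraction of the covered elements.

Apply this to an optimal solution and the points it serves, treating weights as multiplicities. It follows that $\mathrm{OPT}$ is an $\Omega(1/\log t)$ fraction of the new optimum. Now use Theorem 3.3. ∎

## 4 Decomposing a Solution into Flowers

In this section we prove Lemma 3.1. Fix $\delta=10^{-6}$ and $\gamma=10^{-2}$.

### 4.1 Types and Groups

For each $D\in\mathcal S$, choose a private point $p_D=c_D+\lambda_Dr_De_D$, where $\lambda_D\in[0,1]$ and $|e_D|=1$. Associate with $D$:

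- the *scale* $s=(1+\delta)^i$, with $i\in\mathbb Z$, such that $s\le r_D<(1+\delta)s$;
- a point $\delta s\cdot(j_1,j_2)$ of the grid $\delta s\,\mathbb Z^2$ nearest to $c_D$;
- a vector $e$ with $|e-e_D|\le\delta$, taken from a fixed set of $\lceil2\pi/\delta\rceil$ equally spaced unit vectors.

Let $L=\lceil\log_{1+\delta}(1/\delta)\rceil$. The *type* of $D$ is $(i\bmod L,\ j_1\bmod 3/\delta,\ j_2\bmod 3/\delta,\ e)$. There are constantly many types, and we partition each one separately. From now on the type, and hence $e$, is fixed.

A *group* $g$ consists of all disks of this type with a given scale $s_g$ and grid point $c_g$. The definitions give three facts.

- **(G1)** If $D\in g$, then $|c_D-c_g|\le\delta s_g$ and $s_g\le r_D\le(1+\delta)s_g$.
- **(G2)** Disks from distinct groups of equal scale are disjoint, as their grid points are at least three times that scale apart. If $s_h<s_g$, then $s_h\le\delta s_g$.
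- **(G3)** If $D\in g$, then $|p_D-(c_g+\lambda_Ds_ge)|\le3\delta s_g$.

The *tip* of $g$ is $t_g=c_g+s_ge$, and its *anchor* is $a_g=c_g+0.9\,s_ge$. Define the convex sector

$$
K(x,s)=\{x+v:\ \langle v,-e\rangle\ge0.6|v|,\ |v|\le1.1s\}.
$$

**Claim 4.1.** *If $x\in E\in g$ and $|x-t_g|\le2\gamma s_g$, then $K(x,s_g)\subseteq E$.*

*Proof.* We have $x-c_E=s_g(e+\xi)$ with $|\xi|\le0.03$. For $x+v\in K(x,s_g)$,

$$
|x+v-c_E|^2-|x-c_E|^2=2\langle x-c_E,v\rangle+|v|^2\le s_g|v|\,(-2\cdot0.57+1.1)\le0 .\qquad∎
$$

### 4.2 A Forest on the Groups

Write $h\prec g$ if $s_h<s_g$, the anchor $a_h$ lies in a disk of $g$, and $|a_h-t_g|\le\gamma s_g+s_h$. By Claim 4.1,

$$
h\prec g\quad\Longrightarrow\quad K(a_h,s_g)\text{ is contained in a disk of }g. \tag{1}
$$

**Claim 4.2.** *Let $s_h<s_g$. Suppose that a point $q$ lies in a disk of $g$, that $|q-t_h|\le2\gamma s_h$, and that $|q-t_g|\le\gamma s_g+s_h/2$. Then $h\prec g$.*

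*Proof.* The vector $v=a_h-q$ satisfies $\langle v,-e\rangle\ge0.08s_h$ and $|v|\le0.12s_h$. Hence $a_h\in K(q,s_g)$, and Claim 4.1 places $a_h$ in a disk of $g$. Also $|a_h-t_g|\le\gamma s_g+0.62s_h$. ∎

For a fixed $h$, the groups $g$ with $h\prec g$ have distinct scales, by (G2). If there are **at least two** such groups, we make the one of smallest scale the *parent* of $h$. Otherwise $h$ is a root. This defines a forest.

For each tree, let $\mathcal T$ consist of all disks in its groups, and let $o$ be the center of any disk in its root group. These pairs $(\mathcal T,o)$ will be our flowers.

**Claim 4.3.** *If $h\prec g$, $h\prec g'$ and $s_g<s_{g'}$, then $h$ and $g$ are in the same tree.*

*Proof.* We use downward induction on $s_h$. The group $h$ has a parent $f$, and we are done if $f=g$. Otherwise $s_h<s_f<s_g$. Claim 4.2 with $q=a_h$ gives $f\prec g$ and $f\prec g'$, and induction applies to $f$. ∎

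### 4.3 Proof of Lemma 3.1

**Claim 4.4 (Bounded overlap).** *Every point $q$ is covered by disks from $O(\delta^{-2})$ trees.*

*Proof.* For each group $g$ with a disk containing $q$, let $u_g=(q-c_g)/s_g\in[-2,2]^2$. Divide this square into $O(\delta^{-2})$ cells of diameter at most $\delta$. Let $g_1,\dots,g_k$ be the groups whose vectors fall in one cell. By (G2), we may number them so that their scales satisfy $s_1<\dots<s_k$. We show that they lie in at most two trees, and may assume $k\ge3$.

Take $D\in g_1$ and $E\in g_2$ containing $q$. Put

$$
u=u_{g_1},\qquad u'=\frac{q-c_E}{s_2},\qquad v=\frac{p_D-q}{s_1},\qquad\sigma=\frac{s_1}{s_2}\le\delta .
$$

Then $|u|\le1+2\delta$, $|u-u'|\le2\delta$ and $|v|\le2.1$. By (G3), $|v-(\lambda_De-u)|\le3\delta$.

Since $q\in E$ and $p_D\notin E$,

$$
|u'+\sigma v|>r_E/s_2\ge\max(1,|u'|).
$$

The comparison with $1$ gives $|u|\ge1-5\delta$. The comparison with $|u'|$ gives $\langle u',v\rangle>-\sigma|v|^2/2\ge-2.3\delta$, and hence $\langle u,\lambda_De-u\rangle\ge-10\delta$.

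Thus $\lambda_D\langle u,e\rangle\ge|u|^2-10\delta>0$. Since $\lambda_D\le1$, the same lower bound holds for $\langle u,e\rangle$. Therefore

$$
|u-e|^2\le1-|u|^2+20\delta\le30\delta .
$$

As $\sqrt{30\delta}+\delta<\gamma$, we obtain $|q-t_{g_j}|\le\gamma s_j$ for every $j$. Claim 4.2 now gives $g_i\prec g_j$ whenever $i<j$. By Claim 4.3, the groups $g_1,\dots,g_{k-1}$ lie in one tree. ∎

**Claim 4.5 (Shadows).** *Let $(\mathcal T,o)$ come from a tree, and let $D\in\mathcal T$. Every point of $D^o\setminus D$ lies in at least two disks of $\mathcal S$, at least one of which is in $\mathcal T$.*

*Proof.* Disks of the root group contain $o$, so for them $D^o=D$. Otherwise, let $h_0,\dots,h_k$ be the path from the group of $D$ to the root. Write $s_i,c_i,t_i,a_i$ for the data of $h_i$. Fix $z\in D$. It suffices to examine the segment from $z$ to $o$.

We have $|z-a_0|\le2s_0$. If $|z-a_i|\le2s_i$, then $h_i\prec h_{i+1}$ gives

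$$
|z-t_{i+1}|\le\gamma s_{i+1}+3s_i\le(\gamma+3\delta)s_{i+1},
$$

and so $|z-a_{i+1}|\le2s_{i+1}$. Both bounds therefore hold along the whole path. In particular, $d=(o-z)/s_k$ satisfies $|d+e|\le2\gamma$.

Let $z_0=z+\sigma d$, where $\sigma\ge0$ is largest such that $z_0\in D$. Then $\sigma<3s_0<s_1$. For $i\ge1$, let $z_i=z+s_id$, so that $z_k=o$. We claim that, for all $i$,

$$
|z_i-c_i|\le1.01s_i\qquad\text{and}\qquad\langle z_i-c_i,e\rangle\le0.04s_i. \tag{2}
$$

For $i\ge1$, this follows from $|z_i-c_i|\le|z-t_i|+s_i|d+e|\le4\gamma s_i$. For $i=0$, the maximality of $\sigma$ gives $\langle z_0-c_D,d\rangle\ge0$. Hence $\langle z_0-c_D,e\rangle\le2\gamma r_D$, and (G1) yields (2).

Now fix $i<k$. By (2), the vector $z_i-a_i$ has length at most $2s_i$. Its component along $-e$ is at least $0.86s_i$, and its orthogonal component is at most $1.01s_i$. Hence $z_i\in K(a_i,s_{i+1})$. Also, $z_{i+1}-a_i=s_{i+1}(-e+\xi)$ with $|\xi|\le2\gamma+2\delta$, so $z_{i+1}\in K(a_i,s_{i+1})$.

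By convexity, this sector contains the segment $z_iz_{i+1}$. Since $h_{i+1}$ is the parent of $h_i$, there is a group $g$ of larger scale than $h_{i+1}$ with $h_i\prec g$. By (1), the sector lies both in a disk of $h_{i+1}$ and in a disk of $g$.

Finally, the segment $zz_0$ lies in $D$, and the segments $z_iz_{i+1}$ make up the rest of $zo$. ∎

By Claim 4.5, all shadows of $\mathcal T$ lie in $\bigcup\mathcal T$, and no shadow contains a point that is private to another disk in $\mathcal S$. So each $(\mathcal T,o)$ is a flower, and property 1 holds. Summing Claim 4.4 over all types gives property 2, with $\Delta<10^{42}$. This proves Lemma 3.1. ∎

## 5 Certificates for Flowers

In this section we prove Lemma 3.2.

### 5.1 Ordering Disks Around a Center

Fix the center $o$ of an input disk. The *height* of $D$ in a direction $\theta$ is the largest $t\ge0$ with $o+t\theta\in D$. If the ray in direction $\theta$ misses $D$, the height is minus the smallest angle between $\theta$ and a direction whose ray meets $D$.

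Give each $x\in P$ its direction from $o$, chosen arbitrarily if $x=o$. Arrange $P$ cyclically by direction, keeping equal directions consecutive. Let $<_x$ order the disks by height in the direction of $x$, breaking ties by a fixed numbering of $\mathcal D$. We add a dummy disk $\bot$ that is lowest in every order, costs nothing, and is empty, with an empty shadow.

A point $x\ne o$ lies in $D^o$ exactly when the height of $D$ in its direction is at least $|x-o|$. Hence, for all $x\in P$,

$$
x\in D^o\ \text{ and }\ D\le_xE\quad\Longrightarrow\quad x\in E^o. \tag{3}
$$

**Lemma 5.1.** *For distinct disks $D,E$, the set $[D>E]=\{x\in P:D>_xE\}$ is a cyclic interval, possibly empty or all of $P$.*

*Proof.* Otherwise there are directions $\theta_1,\dots,\theta_4$ in cyclic order such that $D$ wins at $\theta_1,\theta_3$ and $E$ wins at $\theta_2,\theta_4$. Height is strictly increasing and right-continuous in the radius. By slightly enlarging the disk that wins ties, we can make all four comparisons strict.

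Suppose that the ray in direction $\theta_i$ misses its winner. Rotate $\theta_i$ toward the nearest direction that meets the winner. The winner remains strictly closer in angle throughout, so $\theta_i$ passes neither of its neighbors. We may thus assume that each ray meets its winner.

Let $x_i$ be the last point of the winner on ray $i$, and let $\ell_i$ be the part of the ray from $x_i$ onward. Then $\ell_i$ misses the loser. Consider the two curves

$$
\ell_1\cup x_1x_3\cup\ell_3\qquad\text{and}\qquad\ell_2\cup x_2x_4\cup\ell_4 .
$$

The segment $x_1x_3\subseteq D$ misses $\ell_2$ and $\ell_4$, and symmetrically for $x_2x_4$. Rays of different curves could meet only at $o$. But then $o$ would be an endpoint of both, and hence a point of $D$ on $\ell_2\cup\ell_4$.

Finally, the affine function $(|x-c_D|^2-r_D^2)-(|x-c_E|^2-r_E^2)$ is negative at $x_1,x_3$ and positive at $x_2,x_4$. So the two segments are disjoint. The curves are therefore disjoint, although their ends alternate at infinity. This is impossible. ∎

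### 5.2 Good Triangulations

We now view $P$, in its cyclic order, as the vertex set of an abstract convex $n$-gon. A *chord* is a side or a diagonal. Each chord $xy$ determines two closed *arcs* of $P$, which share only $x$ and $y$. In the rest of this section, lowercase letters $a,b,c,f,g$ denote disks. We say that $\{a,b\}$ *hides* $f$ on an arc if, at every point $z$ of that arc, $f\le_za$ or $f\le_zb$.

For a nonempty collection $\mathcal T$, let $\tau(x)$ be its highest member under $<_x$. Call $\mathcal T$ *exposed* if each member equals $\tau(x)$ for some $x$. A disk *escapes* the chord $xy$ at $z$ if it is above both $\tau(x)$ and $\tau(y)$ under $<_z$. No member of $\mathcal T$ escapes $xy$ at $x$ or $y$.

The chord is *$\mathcal T$-good* if no member of $\mathcal T$ escapes it on both arcs. All sides of the $n$-gon are good.

**Claim 5.2.** *If $xy$ is good and $z$ lies on one of its arcs, then $\{\tau(x),\tau(y)\}$ hides $\tau(z)$ on the other arc.*

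*Proof.* Either $\tau(z)\in\{\tau(x),\tau(y)\}$, or $\tau(z)$ escapes at $z$ and so cannot escape on the other arc. ∎

**Lemma 5.3.** *If $\mathcal T$ is exposed, then every set of noncrossing $\mathcal T$-good chords extends to a triangulation by $\mathcal T$-good chords.*

*Proof.* Consider a face with vertices $v_0,\dots,v_k$ in cyclic order, where $k\ge3$ and all sides of the face are good. It suffices to find a good diagonal of this face. Call the disks $g_i=\tau(v_i)$ *labels*. The arc *behind* a side $v_iv_{i+1}$ is the one containing no other vertex of the face. By Claim 5.2,

$$
\{g_i,g_{i+1}\}\text{ hides every label on the arc behind }v_iv_{i+1}. \tag{4}
$$

**Only labels matter.** Suppose that $f\in\mathcal T$ escapes a diagonal on both arcs. Write $f=\tau(z)$, where $z$ is behind the side $v_lv_{l+1}$. Let $u$ be a point where $f$ escapes, on the arc of the diagonal opposite to $z$.

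By Claim 5.2, some $g\in\{g_l,g_{l+1}\}$ has $g\ge_uf$, so $g$ escapes at $u$. In particular, $g$ is not the label of either end of the diagonal. Hence it also escapes at its own vertex, which is on the same arc as $z$. So a diagonal is good as soon as no *label* escapes it on both arcs.

**Repeated labels.** If two nonadjacent vertices have the same label, the diagonal joining them is good by Lemma 5.1. If $g_i=g_{i+1}$, then by (4) no label escapes $v_iv_{i+2}$ on the arc through $v_{i+1}$, so this diagonal is good.

**Distinct labels.** Let $a=g_0$ and $b=g_k$, and call the other labels *inner*. Number the points $1,\dots,n$ in cyclic order so that $[a>b]=[1,\nu]$. Then $v_0<\dots<v_k$ and $v_0\le\nu<v_k$. By (4), the highest label is $a$ on $[1,v_0]$ and $b$ on $[v_k,n]$.

For an inner label $c$, the set $[c>a]$ misses $1$ and the set $[c>b]$ misses $n$. Both are therefore ordinary intervals, and so is

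$$
I_c=[c>a]\cap[c>b].
$$

Call $c$ a *candidate* if $I_c$ meets $\{\nu,\nu+1\}$.

A candidate exists. Otherwise the highest labels at $\nu$ and $\nu+1$ would be $a$ and $b$. Both points lie behind one side $v_lv_{l+1}$ with $0\le l<k$, so (4) would give $\{g_l,g_{l+1}\}=\{a,b\}$. This contradicts distinctness.

Let $c=g_j$ be the candidate that is highest at point $1$. The interval $I_c$ contains $v_j$. So it contains $[\nu+1,v_j]$ if $v_j>\nu$, and it contains $[v_j,\nu]$ otherwise. We show that $v_0v_j$ and $v_jv_k$ are both good.

Suppose that a label $f$ escapes $v_0v_j$ at $u\in(v_0,v_j)$ and at a point $u'$ of the other arc. Since $f>_{u'}a$, we have $u'>v_j$. At $u$, the disk $b$ is below $a$ if $u\le\nu$, and below $c$ otherwise. So $f$ is inner.

By Lemma 5.1, $[c>f]\subseteq(u,u')$. Thus $f$ is above $c$ everywhere outside $(u,u')$, including at $1$ and at $n$. Moreover, $f$ is a candidate:

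- If $u>\nu$, then $\nu+1\in I_c\setminus(u,u')\subseteq I_f$.
- If $u'\le\nu$, then $\nu\in I_c\setminus(u,u')\subseteq I_f$.
- If $u\le\nu<u'$, then $\nu$ lies in the interval $[f>a]$. Since $a>_\nu b$, we get $\nu\in I_f$.

This contradicts the choice of $c$. The argument for $v_jv_k$ is the mirror image, and again produces a candidate above $c$ at both $1$ and $n$. Since $k\ge3$, at least one of the two chords is a diagonal of the face. ∎

### 5.3 Proof of Lemma 3.2

**Definition of a certificate.** A certificate consists of:

- the center $o$ of an input disk, and a triangulation of the associated $n$-gon;
- a *floor* $\beta(x)\in\mathcal D\cup\{\bot\}$ for each vertex $x$;
- a *choice* $\rho(t)\in\mathcal D\cup\{\bot\}$ for each triangle $t$.

For every triangle $t=xyz$ and each of its sides $xy$, we impose two conditions on the arc $A$ of $xy$ that avoids $z$.

- **(C1)** The pair $\{\beta(x),\beta(y)\}$ hides $\beta(z)$ on $A$.
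- **(C2)** If $xy$ borders another triangle $t'$ with $\rho(t')\ne\rho(t)$, then this pair also hides $\rho(t)$ on $A$.

Let $\mathcal R_\kappa$ be the set of choices other than $\bot$. Define $b_\kappa$ by paying for a choice once for each maximal connected set of triangles on which it is constant. Here connectivity refers to the dual tree of the triangulation.

For $x\in P$, let $x^+$ be its cyclic successor, and let $t_x$ be the triangle with side $xx^+$. Put $F_x=\beta(x)^o\cup\beta(x^+)^o$, and define

$$
C_\kappa=\{x\in P:x\in\rho(t_x)\setminus F_x\},\qquad
U_\kappa=\{x\in P:x\in\rho(t_x)\cup F_x\}.
$$

**Soundness.** Let $f\in\mathcal R_\kappa\setminus\{\rho(t_x)\}$. We show that $x\in f$ implies $x\in F_x$, which proves both assertions.

Walk in the dual tree from a triangle with choice $f$ to $t_x$, and then leave the polygon through $xx^+$. The arcs ahead of the successively crossed chords are nested, and all contain $x$. At the first change of choice, (C2) says that the two floors of the crossed chord hide $f$ on the arc ahead.

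By (C1), the floors of each subsequent chord hide those of the previous chord on the new arc ahead. Hence $\{\beta(x),\beta(x^+)\}$ hides $f$ at $x$. Now apply (3).

**Completeness.** Let $(\mathcal T,o)$ be a flower. If $\mathcal T=\{D\}$, take any triangulation with $\beta\equiv\bot$ and $\rho\equiv D$. Now assume $|\mathcal T|\ge2$. By (3), a disk is highest in $\mathcal T$ at each of its clear points, so $\mathcal T$ is exposed. Take a $\mathcal T$-good triangulation from Lemma 5.3, and label each vertex $x$ with $\tau(x)$.

We 3-color $\mathcal T$ so that distinct labels in one triangle have distinct colors. Start at any triangle and traverse the dual tree. Suppose that crossing $xy$ reveals a new vertex $z$. By Claim 5.2, $\{\tau(x),\tau(y)\}$ hides every previously seen label at $z$. So $\tau(z)$ is either one of these two disks or a new label. In the latter case a color is available for it.

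Let $\mathcal R$ be the color class whose clear points have the greatest weight. Call these disks, and the vertices they label, *red*. The collection $\mathcal F=\mathcal T\setminus\mathcal R$ is nonempty, since some two consecutive vertices have different labels. It is also exposed.

Erase every diagonal with a red endpoint. Each triangle had at most one red label, and two triangles that shared an erased diagonal had the same one. So each resulting face has at most one red label. Conversely, a red label occurs in only one face. Otherwise it would escape a surviving diagonal on both arcs.

The surviving diagonals are $\mathcal F$-good, since their end labels belong to $\mathcal F$. Use Lemma 5.3 to extend them to an $\mathcal F$-good triangulation. Let $\beta(x)$ be the highest member of $\mathcal F$ at $x$. Let $\rho(t)$ be the red label of the face containing $t$, or $\bot$ if there is none.

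Condition (C1) is Claim 5.2 for $\mathcal F$. The choice can change only across a surviving diagonal, and a choice other than $\bot$ labels a vertex of its face. So (C2) is Claim 5.2 for $\mathcal T$.

Each red disk is paid for once, so $b_\kappa\le\mathrm{cost}(\mathcal T)$. All shadows of $\mathcal T$ lie in $\bigcup\mathcal T$, so $U_\kappa\subseteq\bigcup\mathcal T$. Finally, let $x$ be clear for a red disk $D$. Then $\tau(x)=D$, and hence $\rho(t_x)=D$. Also $x\notin F_x$, so $x\in C_\kappa$. Thus $C_\kappa$ contains at least a third of the clear weight.

**Optimization.** Try each of the $m$ centers, and number the vertices $1,\dots,n$. The contribution of $x$ to $w(C_\kappa)-y(U_\kappa)$ depends only on $\beta(x)$, $\beta(x^+)$ and $\rho(t_x)$. Denote it by $\varphi_x(\beta(x),\beta(x^+),\rho(t_x))$.

For $i<j$, let $W(i,j,a,b,f)$ be the best contribution of the subpolygon $i,\dots,j$, given that $\beta(i)=a$, $\beta(j)=b$, and the triangle outside the chord $ij$ has choice $f$. Then $W(i,i+1,a,b,f)=\varphi_i(a,b,f)$. For $j>i+1$,

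$$
W(i,j,a,b,f)=\max_{i<l<j,\ c,\ g}\Big(W(i,l,a,c,g)+W(l,j,c,b,g)-\mu\,\mathrm{cost}(g)\,\mathbf 1[g\ne f]\Big).
$$

The maximum ranges over floors $c=\beta(l)$ and choices $g$ for the triangle $ilj$. They must satisfy (C1) for this triangle, and (C2) in both directions across $ij$.

The triangle on the side $1n$ is handled in the same way, with three changes. There is no (C2) test across $1n$, its choice $g$ is always paid for, and we add $\varphi_n(b,a,g)$.

There are $O(n^2m^3)$ states, each with $O(nm^2)$ transitions. Comparing two heights amounts to comparing algebraic numbers of constant degree, using cosines for the angles. So the running time is polynomial. This proves Lemma 3.2. ∎

## 6 A Quasi-Polynomial-Time Approximation Scheme

In this section, we prove the following theorem.

**Theorem 6.1.** *For every $\varepsilon\in(0,1)$, budgeted Unique Coverage with arbitrary disks has a deterministic $(1-\varepsilon)$-approximation. Its running time is $2^{\mathrm{poly}(\log(mn),1/\varepsilon)}$ times a polynomial in the input length.*

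We use two classical results.

- **Nets [11].** For $r\ge2$, every finite weighted point set in $\mathbb R^3$ has a subset of size $O(r\log r)$ that meets each open halfspace containing more than $1/r$ of the total weight.
- **Separators [15].** The vertices of a planar graph with $k$ vertices and nonnegative vertex weights can be partitioned into $V_0,V_1,V_2$ with the following properties: $|V_0|=O(\sqrt k)$, no edge joins $V_1$ to $V_2$, and each of $V_1,V_2$ has at most $2/3$ of the total weight.

### 6.1 Separating Disks

For a disk $D$, define the affine function $L_D(x)=|x-c_D|^2-r_D^2-|x|^2$. For a nonempty collection $\mathcal N$, let $L_{\mathcal N}=\min_{D\in\mathcal N}L_D$.

Fix a triangle containing $P$. The regions on which $L_{\mathcal N}$ is affine subdivide it into at most $|\mathcal N|$ convex polygons; this is the power diagram of $\mathcal N$. Triangulate the polygons by a fixed rule, without adding vertices. We obtain a planar graph $G_{\mathcal N}$ with $O(|\mathcal N|)$ vertices.

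The *conflict set* of a disk $D$ is $Z(D)=\{v\in V(G_{\mathcal N}):L_D(v)<L_{\mathcal N}(v)\}$.

**Claim 6.2.** *Each nonempty conflict set induces a connected subgraph. If $p\in P\cap D$ lies outside $\bigcup\mathcal N$, then every triangle containing $p$ has a vertex in $Z(D)$.*

*Proof.* The function $L_{\mathcal N}-L_D$ is concave, and it is affine on each triangle. It is therefore positive along the segment joining two vertices of $Z(D)$. So every vertex, edge or triangle whose relative interior this segment meets has a vertex in $Z(D)$. Consecutive ones belong to a common triangle, which proves connectivity.

For the second statement, note that $L_D(p)\le-|p|^2<L_{\mathcal N}(p)$. ∎

A *split* is a pair $(V_1,V_2)$ of disjoint vertex sets of $G_{\mathcal N}$ with no edge between them. A disk is *on side $i$* if $\emptyset\ne Z(D)\subseteq V_i$. It is *cut* if $Z(D)\ne\emptyset$ and it is on neither side. By Claim 6.2,

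$$
\text{no point of }P\setminus\textstyle\bigcup\mathcal N\text{ lies in disks from both sides.} \tag{5}
$$

**Lemma 6.3.** *For $\eta\in(0,1)$, there is $M=O(\eta^{-2}\log^2(2/\eta))$ with the following property. Every nonempty collection $\mathcal S$ with nonnegative loads has a nonempty $\mathcal N\subseteq\mathcal S$ of size at most $M$, and a split of $G_{\mathcal N}$, such that each side has at most $2/3$ of the load and the cut disks have at most $\eta/2$ of it.*

*Proof.* Identify each disk with the three coefficients of $L_D$, and let $\mathcal N$ be a nonempty net with parameter $r$. The disks that conflict with a given vertex form an open halfspace avoiding $\mathcal N$. So they carry at most $1/r$ of the load.

Move the load of each disk to one vertex of its conflict set, if there is one, and apply the separator theorem. Each side then has at most $2/3$ of the load. By connectivity, every cut disk conflicts with a vertex of $V_0$. The cut disks therefore carry an $O(\sqrt{r\log r}/r)$ fraction of the load. Take $r$ to be a large enough multiple of $\eta^{-2}\log(2/\eta)$. ∎

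### 6.2 Proof of Theorem 6.1

Discard the points that lie in no disk. The largest remaining weight $w_{\max}$ is at most $\mathrm{OPT}$, and we may assume it is positive. Round the weights down to multiples of $\varepsilon w_{\max}/n$ and rescale. This loses at most $\varepsilon\,\mathrm{OPT}$ and leaves integer weights of total at most $n^2/\varepsilon$. Set

$$
d_0=\lfloor\log_{3/2}(n^2/\varepsilon)\rfloor+1,\qquad\eta=\varepsilon/d_0,
$$

and take $M$ from Lemma 6.3.

**The algorithm.** A subproblem has points $Q\subseteq P$, demands $q:Q\to\{0,1\}$, and disks $\mathcal E\subseteq\mathcal D$. A collection *satisfies* $p$ if exactly $q(p)$ of its disks contain $p$. Its *value* in the subproblem is the weight of the points it satisfies. The following procedure returns a list of subcollections of $\mathcal E$.

> **Solve**$(Q,q,\mathcal E,d)$
>
> 1. If $d=0$, return the list containing only $\emptyset$.
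> 2. Put every $\mathcal H\subseteq\mathcal E$ with $|\mathcal H|\le2M/\eta$ on the list.
> 3. For each such $\mathcal H$, each nonempty $\mathcal N\subseteq\mathcal E\setminus\mathcal H$ with $|\mathcal N|\le M$, and each split of $G_{\mathcal N}$:
>    - Let $q'(p)$ be $q(p)$ minus the number of disks of $\mathcal H$ containing $p$. Let $Q'$ be the set of points in $Q\setminus\bigcup\mathcal N$ with $q'(p)\ge0$.
>    - Let $\mathcal E_i$ consist of the disks of $\mathcal E\setminus(\mathcal H\cup\mathcal N)$ on side $i$. Put $Q_1=Q'\cap\bigcup\mathcal E_1$ and $Q_2=Q'\setminus Q_1$.
>    - Add $\mathcal H\cup\mathcal A_1\cup\mathcal A_2$ to the list, for all $\mathcal A_i$ returned by **Solve**$(Q_i,q',\mathcal E_i,d-1)$, $i=1,2$.
> 4. Keep one cheapest collection of each value, and return the list.

By (5), no disk of $\mathcal E_2$ meets $Q_1$. By definition, no disk of $\mathcal E_1$ meets $Q_2$. So the value of $\mathcal H\cup\mathcal A_1\cup\mathcal A_2$ is at least the sum of the two recursive values.

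**Claim 6.4.** *Suppose that $\mathcal S\subseteq\mathcal E$ satisfies every point of $Q^*\subseteq Q$. Give each $D\in\mathcal S$ the load $\ell(D)=w(Q^*\cap D)$. If $\ell(\mathcal S)<(3/2)^d$, then the returned list contains a collection of cost at most $\mathrm{cost}(\mathcal S)$ and value at least $w(Q^*)-d\eta\,\ell(\mathcal S)$.*

*Proof.* We use induction on $d$. If $\ell(\mathcal S)=0$, then all points of positive weight in $Q^*$ have demand $0$, and $\emptyset$ suffices. Since weights are integers, this includes the case $d=0$.

Otherwise, let $\mathcal H$ consist of the disks of $\mathcal S$ with load greater than $\eta\ell(\mathcal S)/(2M)$. There are at most $2M/\eta$ of them. If $\mathcal H=\mathcal S$, Step 2 suffices.

If not, apply Lemma 6.3 to $\mathcal S\setminus\mathcal H$ to obtain $\mathcal N$ and a split. Then $\ell(\mathcal N)\le\eta\ell(\mathcal S)/2$. Let $\mathcal X$ consist of the disks of $\mathcal S\setminus(\mathcal H\cup\mathcal N)$ that are on neither side.

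Each point of $Q^*$ lies in at most one disk of $\mathcal S$. So, by Claim 6.2, a disk of $\mathcal X$ with an empty conflict set has load $0$. The other disks of $\mathcal X$ are cut, and hence $\ell(\mathcal X)\le\eta\ell(\mathcal S)/2$.

Put $\mathcal S_i=\mathcal S\cap\mathcal E_i$ and $Q_i^*=(Q^*\cap Q_i)\setminus\bigcup\mathcal X$. Then $\mathcal S_i$ satisfies $Q_i^*$ under the demands $q'$, and

$$
w(Q_1^*)+w(Q_2^*)=w(Q^*)-\ell(\mathcal N)-\ell(\mathcal X)\ge w(Q^*)-\eta\,\ell(\mathcal S).
$$

Loads do not increase in the subproblems, and $\ell(\mathcal S_i)\le\frac23\ell(\mathcal S)<(3/2)^{d-1}$. By induction, the two recursive calls together lose at most $(d-1)\eta\,\ell(\mathcal S)$ more. The combined cost is at most $\mathrm{cost}(\mathcal H)+\mathrm{cost}(\mathcal S_1)+\mathrm{cost}(\mathcal S_2)\le\mathrm{cost}(\mathcal S)$. Step 4 preserves both guarantees. ∎

**Approximation factor.** Run **Solve**$(P,1,\mathcal D,d_0)$ and return the most valuable listed collection of cost at most $B$. Apply Claim 6.4 to an optimal solution and the set $Q^*$ of its uniquely covered points. Here $\ell(\mathcal S)=w(Q^*)$, so the output has value at least $(1-\varepsilon)w(Q^*)$. Together with the rounding, this is a $(1-2\varepsilon)$-approximation, and we rescale $\varepsilon$.

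**Running time.** Each call makes $(m+1)^{O(M/\eta)}$ recursive calls, and every returned list has at most $n^2/\varepsilon+1$ entries. The recursion has depth $d_0$. So the total time is $(m+1)^{O(d_0M/\eta)}$ times a polynomial, where $d_0M/\eta=\mathrm{poly}(\log n,1/\varepsilon)$. This proves Theorem 6.1. ∎

## 7 Conclusions

Unique Coverage with arbitrary disks has a polynomial-time constant-factor approximation and a QPTAS, even with weights, costs and a budget.

Whether it has a PTAS remains open, as does finding a polynomial-time algorithm with a moderate constant. Another question is whether the constant factor extends to pseudo-disks. Our triangulation argument is combinatorial, but the Decomposition Lemma uses the roundness of disks.
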